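\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\kl}{\underline{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\leL}{\leq_{\mathtt{L}}}
\newcommand{\simL}{\sim_{\mathtt{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{proj.dim}}

\begin{document}

\title[Projective dimension of translated simple modules]
{Projective dimension of translated simple modules,
without Koszul duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

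\begin{abstract}
Ko, Mazorchuk and Mr{\dj}en computed the projective dimension of
every translated simple module in the principal block of category
$\cO$, and proved K{\aa}hrstr{\"o}m's conjecture on the last term of
its minimal projective resolution. We give a short proof of both
statements that uses no gradings and neither Koszul nor Ringel
duality. It rests on a cancellation-free formula for extensions in
terms of the structure constants of the Hecke algebra.
\end{abstract}

\maketitle

\section{Introduction, motivation and description of the proof}

\subsection{Setup}
Fix a complex semi-simple Lie algebra $\mathfrak{g}$ together with a
triangular decomposition, and let $\cO_0$ be the principal block of
its BGG category $\cO$, see \cite{Hu}. Write $W$ for the Weyl group,
$e$ for its identity and $w_0$ for its longest element. For $w\in W$,
let $L_w$ be the simple module of highest weight $w\cdot 0$, let $P_w$
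be its projective cover, and let $\theta_w$ be the indecomposable
projective functor with $\theta_wP_e\cong P_w$, see \cite{BG}.

Let $\{\kl_w\}$ be the Kazhdan-Lusztig basis of the Hecke algebra
$\mathbf{H}$ of $W$ over $\mathbb{Z}[v,v^{-1}]$, and write
$\kl_x\kl_y=\sum_z h_{x,y,z}\kl_z$. Put
\[
\ba(w)=\max_{y,z\in W}\deg h_{z,y,w},\qquad
\bb(y,w)=\max_{z\in W}\deg h_{z,y^{-1},w}.
\]
The first of these is Lusztig's $\ba$-function. The degree of the zero
polynomial and the projective dimension of the zero module are
$-\infty$. We write $x\leL y$ if $h_{z,x,y}\neq0$ for some $z$. This
is the left preorder, and the classes of the associated equivalence
$\simL$ are the left cells.

\subsection{Motivation}
The subject of this note is the first main result of Ko, Mazorchuk and
Mr{\dj}en in \cite{KMM}. Its second part had been conjectured by
K{\aa}hrstr{\"o}m.

\begin{thmx}[{\cite[Theorem~A]{KMM}}]\label{main}
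Let $x,y\in W$ satisfy $\theta_xL_y\neq0$, and put
$k=\pd\theta_xL_y$.
\begin{enumerate}
\item\label{main1} We have $k=\ba(w_0x)+\bb(y^{-1}w_0,w_0x^{-1})$.
\item\label{main2} If $z\in W$ and $\Ext^k(\theta_xL_y,L_z)\neq0$,
then $z\simL x$.
\end{enumerate}
\end{thmx}

For $y=w_0$, claim \eqref{main1} is Mazorchuk's formula for the
projective dimension of tilting modules \cite{Ma}. The proof in
\cite[Section~6]{KMM}, which is the only one we know of, is built on
two further theorems of \cite{Ma}. One says that the family
$\{\theta_xL_y\}$ is preserved by Koszul-Ringel duality. This requires
the graded category $\cO$, its Koszul and Ringel self-dualities, and
the identification of the Koszul duals of translation functors. The
other describes, by means of Duflo involutions, the
projective-injective modules in the subcategories of $\cO_0$ attached
to right cells.

The results of \cite{KMM} on Kostant's problem are not treated here.
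The gap reported in \cite{KM} concerns those results and does not
affect Theorem~\ref{main}.

\subsection{Description of the proof}
We use none of the tools just listed, and we do not assume the case
$y=w_0$. There are three steps.
\begin{itemize}
\item The Poincar{\'e} polynomials of $\Ext^*(\theta_xL_y,L_z)$ define
an $\mathbf{H}$-invariant bilinear form. They are therefore positive
combinations of those with $z=w_0$ (Proposition~\ref{product}).
\item The largest degree $D$ of the latter polynomials satisfies
$2D\leq D+\ba(w_0x)$. Hence $D\leq\ba(w_0x)$
(Proposition~\ref{bounds}).
\item The function $\bb$ is monotone in its second argument
(Lemma~\ref{mono}). This gives claim \eqref{main1}, and claim
\eqref{main2} is a formal consequence.
\end{itemize}
The inputs are standard facts on Kazhdan-Lusztig bases, projective
functors and tilting modules, together with the values of Zuckerman
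functors on simple modules. Each is stated before it is used.

Several ideas are borrowed. Zuckerman functors already drive the
induction in the proof of \cite[Theorem~16]{Ma}, where they appear as
Koszul duals of translation functors. Proposition~\ref{product} keeps
only the numerical content of that induction. Lemma~\ref{double} is due
to Mazorchuk and Ovsienko \cite{MO}. Their argument is also used in
\cite{KMM}, as is the device of replacing $L_z$ by one of its
translates. Lemma~\ref{mono} extends Lusztig's monotonicity of $\ba$
from \cite{Lu1}. That $\bb(y,{}_-)$ is constant on left cells was shown
by duality in \cite[Proposition~6.7]{KMM}. The main new point is the
second step, in which the bound on $D$ is obtained from the product
formula itself.

\section{Kazhdan-Lusztig combinatorics}

\subsection{Standard facts}
The letter $s$ always denotes a simple reflection, and
$\mu(u,w)=\mu(w,u)$ is the Kazhdan-Lusztig $\mu$-function. We need the
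following facts from \cite{KL,Lu1,Lu2}.
\begin{enumerate}
\item[(H1)] Each $h_{x,y,z}$ has non-negative coefficients and is
invariant under $v\mapsto v^{-1}$.
\item[(H2)] The $\mathbb{Z}[v,v^{-1}]$-linear map
$\kl_w\mapsto\kl_{w^{-1}}$ is an anti-automorphism of $\mathbf{H}$, and
$\kl_w\mapsto\kl_{w_0ww_0}$ is an automorphism. In particular,
$\ba(w)=\ba(w^{-1})=\ba(w_0ww_0)$.
\item[(H3)] The $\kl_s$ generate $\mathbf{H}$, and
\[
\kl_s\kl_w=
\begin{cases}
(v+v^{-1})\kl_w, & sw<w;\\
\sum_{u:\,su<u}\mu(u,w)\kl_u, & sw>w.
\end{cases}
\]
The preorder $\leL$ is generated by the pairs $(w,u)$ with
$h_{s,w,u}\neq0$ for some $s$.
\item[(H4)] We have $\mu(uw_0,ww_0)=\mu(u,w)$. Each of the maps
$w\mapsto ww_0$ and $w\mapsto w_0w$ reverses $\leL$.
\item[(H5)] If $u\leL w$ and $\ba(u)=\ba(w)$, then $u\simL w$. This is
property P9 in \cite[Chapters~14 and~15]{Lu2}.
\end{enumerate}

\subsection{Monotonicity of the $\bb$-function}
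To avoid inverses, set
\[
\beta(u,w):=\bb(u^{-1},w)=\max_{z\in W}\deg h_{z,u,w}.
\]
Then $\ba(w)=\max_u\beta(u,w)$, and $\beta(u,w)\neq-\infty$ exactly
when $u\leL w$.

\begin{lemma}\label{mono}
If $w\leL w'$, then $\beta(u,w)\leq\beta(u,w')$ for all $u\in W$.
Consequently, $\ba(w)\leq\ba(w')$.
\end{lemma}

\begin{proof}
By (H3), we may assume that $w\neq w'$ and $h_{s,w,w'}\neq0$ for some
$s$. Then $sw>w$. We may also assume that $\beta(u,w)\neq-\infty$.
Choose $z$ with $\deg h_{z,u,w}=\beta(u,w)$.

If $sz<z$, then $(v+v^{-1})\kl_z\kl_u=\kl_s\kl_z\kl_u$. By (H3), this
element involves only those $\kl_t$ with $st<t$, which contradicts
$h_{z,u,w}\neq0$. So $sz>z$, and the coefficients of $\kl_s\kl_z$ are
constants. Hence the coefficient of $\kl_{w'}$ in $(\kl_s\kl_z)\kl_u$
has degree at most $\beta(u,w')$. By (H1), the same coefficient in
$\kl_s(\kl_z\kl_u)$ has degree at least
$\deg(h_{z,u,w}h_{s,w,w'})=\beta(u,w)$.
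\end{proof}

\section{Extensions between translated simples and simples}

\subsection{Projective functors}
The category $\cO_0$ has finite global dimension and a simple
preserving duality $\star$. Let $\cD$ be its bounded derived category.
Let $\cO_0^s$ be the Serre subcategory generated by the $L_y$ with
$sy>y$, that is, the parabolic subcategory attached to $s$.

The functor $\theta_x$ is exact and biadjoint to $\theta_{x^{-1}}$. It
commutes with $\star$ and preserves $\cO_0^s$. By \cite{BG} and the
Kazhdan-Lusztig theorem \cite{BB,BK},
\begin{equation}\label{comp}
\theta_y\theta_x\cong\bigoplus_{z\in W}\theta_z^{\oplus h_{x,y,z}(1)}.
\end{equation}
Thus $[\theta_xL_y:L_z]=\dim\Hom(\theta_{x^{-1}}\theta_zP_e,L_y)
=h_{z,x^{-1},y}(1)$, and so
\begin{equation}\label{nonzero}
\theta_xL_y\neq0\iff x^{-1}\leL y.
\end{equation}
It is convenient to put
\[
S_w:=L_{ww_0},\qquad \bar x:=x^{-1}w_0 .
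\]
Then $S_e=L_{w_0}$ is the simple Verma module, and $S_w\in\cO_0^s$ if
and only if $sw<w$. By \eqref{nonzero} and (H4), we have
$\theta_xS_w\neq0$ if and only if $w\leL\bar x$.

\subsection{Zuckerman functors}
For $M\in\cO_0$, let $Z_sM$ be the largest quotient of $M$ in
$\cO_0^s$, and let $\hat Z_sM=(Z_sM^\star)^\star$ be the largest
submodule of $M$ in $\cO_0^s$. The left derived functors of $Z_s$ have
the following known description.
\begin{enumerate}
\item[(Z1)] We have $\mathcal{L}_2Z_s\cong\hat Z_s$ and
$\mathcal{L}_iZ_s=0$ for $i>2$.
\item[(Z2)] The module $\mathcal{L}_1Z_sL_y$ is zero if $sy>y$. If
$sy<y$, it is isomorphic to
$\bigoplus_{z:\,sz>z}L_z^{\oplus\mu(y,z)}$.
\end{enumerate}
Here (Z1) is \cite[Corollary~5.2]{EW}, see also \cite[\S1.3]{MS}.
Statement (Z2) is a form of the Kazhdan-Lusztig theorem. It is
\cite[Theorem~6.3]{AS}, combined with the description of
$\mathcal{L}_1Z_s$ in \cite[\S1.3]{MS}.

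Put $X_w:=(\mathcal{L}Z_sS_w)[-1]\in\cD$. Then
\begin{equation}\label{X}
X_w\cong
\begin{cases}
S_w[1]\oplus S_w[-1], & sw<w;\\
\bigoplus_{u:\,su<u}S_u^{\oplus\mu(u,w)}, & sw>w.
\end{cases}
\end{equation}
Indeed, (Z1), (Z2) and (H4) give the cohomology of $X_w$, so only the
splitting for $sw<w$ needs comment. If $P^\bullet$ is a projective
resolution of $S_w$, then
$S_w\cong P^\bullet\to Z_sP^\bullet\to H^0(Z_sP^\bullet)=S_w$ is an
isomorphism in $\cD$, and this provides the splitting.

Note that \eqref{X} has the same shape as (H3), and that
$X_w^\star\cong X_w$.

\subsection{A product formula}
For $x,u,z,w\in W$, define polynomials in $\mathbb{Z}_{\geq0}[v]$ by
\[
E_x(u,z):=\sum_{i\geq0}\dim\Ext^i(\theta_xS_u,S_z)\,v^i,
\qquad f_x(w):=E_x(w,e).
\]

\begin{proposition}\label{product}
For all $x,u,z\in W$, we have
\begin{equation}\label{E}
E_x(u,z)=\sum_{w\in W}h_{z^{-1},u,w}\,f_x(w).
\end{equation}
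In particular,
\begin{equation}\label{pd}
\pd\theta_xS_u=\max_{w\in W}\big(\beta(u,w)+\deg f_x(w)\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $s$. Projective functors preserve $\cO_0^s$, so for $P,I\in\cO_0$
there are natural isomorphisms
\begin{align*}
\Hom(\theta_xZ_sP,I)&\cong\Hom(\theta_xZ_sP,\hat Z_sI)
\cong\Hom(Z_sP,\theta_{x^{-1}}\hat Z_sI)\\
&\cong\Hom(P,\theta_{x^{-1}}\hat Z_sI)\cong\Hom(\theta_xP,\hat Z_sI).
\end{align*}
Apply them termwise to a finite projective resolution $P^\bullet$ of
$S_u$ and a finite injective resolution $I^\bullet$ of $S_z$. In $\cD$,
we have $Z_sP^\bullet\cong X_u[1]$ and
$\hat Z_sI^\bullet\cong(X_z[1])^\star\cong X_z[-1]$. Since $I^\bullet$
consists of injectives and $\theta_xP^\bullet$ of projectives, taking
cohomology gives
\begin{equation}\label{adj}
\Hom_{\cD}(\theta_xX_u,S_z[i])\cong\Hom_{\cD}(\theta_xS_u,X_z[i])
\qquad\text{for all }i\in\mathbb{Z}.
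\end{equation}

Define a $\mathbb{Z}[v,v^{-1}]$-bilinear form on $\mathbf{H}$ by
$\langle\kl_u,\kl_z\rangle=E_x(u,z)$. By \eqref{X} and (H3), comparing
dimensions in \eqref{adj} yields
$\langle\kl_s\kl_u,\kl_z\rangle=\langle\kl_u,\kl_s\kl_z\rangle$. The
$\kl_s$ generate $\mathbf{H}$ and are fixed by the anti-automorphism in
(H2). Therefore
\[
\langle\kl_u,\kl_z\rangle=\langle\kl_{z^{-1}}\kl_u,\kl_e\rangle,
\]
which is \eqref{E}.

Finally, $\pd\theta_xS_u=\max_z\deg E_x(u,z)$. By (H1), there is no
cancellation in \eqref{E}, and \eqref{pd} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{The degrees of the polynomials $f_x(w)$}
Tilting modules in $\cO_0$ are self-dual, and $S_e$ is one of them.
Moreover, $\cD$ is equivalent to the homotopy category of bounded
complexes of tilting modules, see \cite{Ri} and
\cite[Chapter~III]{Ha}. So every object of $\cD$ is represented by a
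\emph{minimal} such complex, that is, one whose differentials are
radical morphisms. This complex is unique up to isomorphism.

The following lemma comes from \cite{MO}. We include its proof.

\begin{lemma}\label{double}
Let $M\in\cO_0$ satisfy $M^\star\cong M$. If $\Ext^i(M,S_e)\neq0$, then
$\pd M\geq2i$.
\end{lemma}

\begin{proof}
Let $\cT^\bullet$ be the minimal tilting complex of $M$, and let $t$ be
maximal with $\cT^{-t}\neq0$. Since $S_e$ is tilting, $i\leq t$.
Self-duality gives $\cT^{-j}\cong\cT^{j}$ for all $j$. An isomorphism
$\cT^{-t}\to\cT^t$ thus defines a chain map
$\cT^\bullet\to\cT^\bullet[2t]$. This map is not null-homotopic,
because all components of a null-homotopic map are radical. Hence
$\Ext^{2t}(M,M)\neq0$.
\end{proof}

\begin{proposition}\label{bounds}
Let $x\in W$.
\begin{enumerate}
\item\label{b1} If $f_x(w)\neq0$, then $w\leL\bar x$. There is some
$w\simL\bar x$ with $f_x(w)\neq0$.
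\item\label{b2} If $f_x(w)\neq0$, then
$\ba(w)\leq\deg f_x(w)\leq\ba(\bar x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $f_x(w)\neq0$, then $\theta_xS_w\neq0$, so $w\leL\bar x$. Since
$\theta_xS_{\bar x}\neq0$, formula \eqref{pd} provides $w$ with
$f_x(w)\neq0$ and $\beta(\bar x,w)\neq-\infty$. For this $w$, we have
$\bar x\leL w\leL\bar x$. This proves \eqref{b1}.

Now let $f_x(w)\neq0$. Choose $u$ and $z$ with
$\deg h_{z^{-1},u,w}=\ba(w)$. By (H1), the monomial $v^{-\ba(w)}$
occurs in $h_{z^{-1},u,w}$. By \eqref{E}, the monomial
$v^{\deg f_x(w)-\ba(w)}$ then occurs in $E_x(u,z)$. The latter contains
no negative powers of $v$, so $\deg f_x(w)\geq\ba(w)$.

For the upper bound, let $D=\max_w\deg f_x(w)$, and choose $u$ with
$\deg f_x(u)=D$. The module $\theta_xS_u$ is self-dual and
$\Ext^D(\theta_xS_u,S_e)\neq0$. Whenever $f_x(w)\neq0$, we have
$\beta(u,w)\leq\ba(w)\leq\ba(\bar x)$ by \eqref{b1} and
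Lemma~\ref{mono}. Hence Lemma~\ref{double} and \eqref{pd} give
\[
2D\leq\pd\theta_xS_u\leq\ba(\bar x)+D,
\]
and so $D\leq\ba(\bar x)$.
\end{proof}

\subsection{The projective dimension}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main1}]
Put $u=yw_0$, so that $L_y=S_u$. By Proposition~\ref{bounds} and
Lemma~\ref{mono}, every term in \eqref{pd} is at most
$\beta(u,\bar x)+\ba(\bar x)$. By the same two statements, equality
holds for any $w\simL\bar x$ with $f_x(w)\neq0$, and such a $w$ exists.
Thus
\begin{equation}\label{final}
\pd\theta_xL_y=\ba(\bar x)+\beta(yw_0,\bar x).
\end{equation}
By (H2), we have $\ba(\bar x)=\ba(w_0x)$ and
\[
\beta(yw_0,x^{-1}w_0)=\beta(w_0y,w_0x^{-1})=\bb(y^{-1}w_0,w_0x^{-1}).
\qedhere
\]
\end{proof}

\subsection{The last term of the resolution}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{main2}]
Assume that $\Ext^k(\theta_xL_y,L_z)\neq0$. By adjunction,
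$\theta_{x^{-1}}L_z\neq0$. So $x\leL z$ by \eqref{nonzero}, that is,
$w_0z\leL w_0x$. In view of Lemma~\ref{mono}, (H4) and (H5), it
suffices to prove that $\ba(w_0x)\leq\ba(w_0z)$.

By \eqref{nonzero}, we have $\theta_{z^{-1}}L_z\neq0$. Hence the counit
$\theta_z\theta_{z^{-1}}L_z\to L_z$ is non-zero, and therefore
surjective. As $k=\pd\theta_xL_y$, the functor
$\Ext^k(\theta_xL_y,{}_-)$ is right exact. Consequently,
\[
\Ext^k(\theta_{z^{-1}}\theta_xL_y,\theta_{z^{-1}}L_z)\cong
\Ext^k(\theta_xL_y,\theta_z\theta_{z^{-1}}L_z)\neq0.
\]
By \eqref{comp}, there is $p\in W$ with $h_{x,z^{-1},p}\neq0$ and
$\pd\theta_pL_y\geq k$. The first condition gives $z^{-1}\leL p$ and,
by (H2), also $x^{-1}\leL p^{-1}$. By (H4), these relations become
\[
w_0p\leL w_0z^{-1}\qquad\text{and}\qquad\bar p\leL\bar x.
\]
Lemma~\ref{mono} now gives $\beta(yw_0,\bar p)\leq\beta(yw_0,\bar x)$.
Comparing \eqref{final} for $p$ and for $x$, we see that
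$\pd\theta_pL_y\geq k$ forces $\ba(\bar x)\leq\ba(\bar p)$. Using (H2)
and Lemma~\ref{mono} once more, we conclude that
\[
\ba(w_0x)\leq\ba(w_0p)\leq\ba(w_0z^{-1})=\ba(w_0z).\qedhere
\]
\end{proof}

\begin{remark}
Two known results can be read off from \eqref{final}. For $y=w_0$, it
says that the indecomposable tilting module $\theta_{w_0w}L_{w_0}$ has
projective dimension $\ba(w)$, which is the main theorem of \cite{Ma}.
Together with Lemma~\ref{mono} and (H5), it also shows that
$\pd\theta_xL_y$ strictly decreases as $x$ strictly increases in the
right order, as long as the module is non-zero. This is
\cite[Theorem~6.1]{KMM}.
\end{remark}

\end{document}
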